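\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\D{\partial}
\def\ep{\varepsilon}
\def\oD{\mathrm{D}}
\def\ob{\mathrm{b}}
\def\RR{\mathbb{R}}
\def\DD{\mathbb{D}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cJ{\mathcal{J}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\cT{\mathcal{T}}
\def\cW{\mathcal{W}}
\def\vE{{\bf E}}
\def\vB{{\bf B}}
\def\vj{{\bf j}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{Nonlinear stability and instability of collisionless plasmas with specularly reflecting boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nguyen and Strauss showed that the sign of an operator $\cL^0$ decides the linear stability of a relativistic Vlasov-Maxwell plasma in a disk with a reflecting, perfectly conducting wall. We prove a nonlinear form of this criterion for radially symmetric weak solutions. If $\cL^0\not\ge0$, the equilibrium is nonlinearly unstable, and we find the escape time to leading order. Perturbations of size $\delta$ remain of order $\delta$ for times of order $1/\delta$ if and only if $\cL^0>0$. They then remain so for all time, provided the particles move in single potential wells.
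\end{abstract}

\section{Introduction}

When collisions are negligible, the ions $(+)$ and electrons $(-)$ of a plasma obey the relativistic Vlasov-Maxwell system
\begin{gather}
\D_tf^\pm+\hat v\cdot\nabla_xf^\pm\pm(\vE+\hat v\times\vB)\cdot\nabla_vf^\pm=0,\label{Vlasov}\\
\D_t\vE-\nabla\times\vB=-\vj,\quad \D_t\vB+\nabla\times\vE=0,\quad \nabla\cdot\vE=\rho,\quad\nabla\cdot\vB=0.\notag
\end{gather}
Here $\la v\ra=\sqrt{1+|v|^2}$, $\hat v=v/\la v\ra$, $\rho=\int(f^+-f^-)\,dv$ and $\vj=\int\hat v(f^+-f^-)\,dv$.

We work in the geometry of Nguyen and Strauss \cite{NS1}. The position $x$ lies in the unit disk $\DD$, the momentum $v=v_re_r+v_\theta e_\theta$ lies in $\RR^2$, the electric field is planar, and $\vB=Be_z$. All functions are radial, meaning that they depend only on $t$, $r=|x|$, $v_r$ and $v_\theta$. The wall is a perfect conductor, so $E_\theta=0$ at $r=1$. It reflects the particles, so $f^\pm$ is \emph{specular}, that is, even in $v_r$ at $r=1$. The energy is
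$$\cE=\sum_\pm\iint\la v\ra f^\pm+\frac12\int_\DD\big(|\vE|^2+B^2\big)\,dx,$$
where $\iint$ denotes integration over $\DD\times\RR^2$.

The main theorem of \cite{NS1} says that the linearization about an equilibrium has a growing mode if and only if a certain operator $\cL^0$ fails to be nonnegative. \emph{Our purpose is to show that the same operator governs the nonlinear system.}

\subsection{Equilibria}

Write $\ob\psi=r^{-1}\D_r(r\psi)$. As in \cite{NS1}, an equilibrium is a stationary solution of the form
$$f^{0,\pm}=\mu^\pm(e^\pm,p^\pm),\qquad \vE^0=-\D_r\varphi^0\,e_r,\qquad B^0=\ob\psi^0,$$
$$e^\pm=\la v\ra\pm\varphi^0(r),\qquad p^\pm=r(v_\theta\pm\psi^0(r)),$$
with $\varphi^0,\psi^0\in C(\overline\DD)$ and $\vE^0,B^0\in C^1(\overline\DD)$. Put $e_*=-\|\varphi^0\|_{L^\infty}$, so that $e^\pm\ge e_*+1$. We assume that $\mu^\pm$ are nonnegative and $C^1$ for $e\ge e_*$, and that for some $\gamma>2$
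\begin{equation}\label{mu-cond}
\mu^\pm_e\le0,\qquad|\mu^\pm_e|+|\mu^\pm_p|\le C(1+|e|)^{-\gamma},\qquad\iint\la v\ra f^{0,\pm}<\infty.
\end{equation}
The only condition that we add to those of \cite{NS1} is the finiteness of the energy. On the other hand $\mu_e^\pm$ may vanish, so compactly supported equilibria are allowed.

By \eqref{mu-cond}, the limit of $\mu^\pm$ as $e\to\infty$ is independent of $p$, hence zero. Thus $\mu^\pm\le C(1+|e|)^{1-\gamma}$ for $e\ge e_*$. Smaller values of $e$ play no role in the equilibrium, and we set
$$\mu^\pm(e,p)=\mu^\pm(e_*,p)+e_*-e\qquad\text{for } e<e_*.$$
We often omit the superscript $\pm$, and write $\mu$ for $\mu^\pm(e^\pm,p^\pm)$.

\subsection{Spaces and operators}

We use $(\cdot,\cdot)$ and $\|\cdot\|$ in $L^2(\DD)$. Let $\cW$ be the space of radial $\psi$ with $\psi e^{i\theta}\in H^1_0(\DD)$, normed by $\|\ob\psi\|$. It is the form domain of $-\Delta_r=-\Delta+r^{-2}$. From $\|\ob\psi\|^2=\|\D_r\psi\|^2+\|\psi/r\|^2$ and $r\psi=\int_0^r(\ob\psi)\,s\,ds$ we get
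\begin{equation}\label{Sob}
\|\psi\|\le\|\ob\psi\|,\qquad\|\psi\|_{L^\infty}\le\|\ob\psi\|,\qquad\|\psi\|_{L^1}\le\|\ob\psi\|_{L^1}.
\end{equation}

Let $\cH^\pm$ be the space of radial functions in $L^2(|\mu_e^\pm|\,dxdv)$, with inner product $\la\cdot,\cdot\ra$. Let $\oD^\pm=\hat v\cdot\nabla_x\pm(\vE^0+\hat v\times\vB^0)\cdot\nabla_v$, with the specular condition. We need two orthogonal projections in $\cH^\pm$. The first, $\cP^\pm$, has range $\ker\oD^\pm$. The second, $\tilde\cP^\pm$, has as its range the closure of $\{G(e^\pm,p^\pm):G\in C_c^\infty(\RR^2)\}$. For $\Pi=\cP$ or $\tilde\cP$ and $\psi\in\cW$, define
\begin{equation}\label{def-L}
L_\Pi(\psi)=\|\ob\psi\|^2+(m\psi,\psi)-\min_{\varphi\in H^1_0}\Big\{\|\nabla\varphi\|^2+\sum_\pm\|(1-\Pi^\pm)(\varphi-\hat v_\theta\psi)\|_\cH^2\Big\},
\end{equation}
where $m$ is the bounded function
\begin{equation}\label{def-m}
m(r)=\sum_\pm\int\frac{1+v_r^2}{\la v\ra^3}\,\mu^\pm\,dv=\sum_\pm\int\big(\hat v_\theta^2|\mu_e^\pm|-r\hat v_\theta\mu_p^\pm\big)\,dv .
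\end{equation}
We denote by $\cL^0$ and $\tilde\cL^0$ the self-adjoint operators with quadratic forms $L_\cP$ and $L_{\tilde\cP}$. They are bounded perturbations of $-\Delta_r$, so their spectra are discrete, and $\tilde\cL^0\le\cL^0$.

The operator $\cL^0$ is the operator $\cA_2^0+(\mathcal B^0)^*(\cA_1^0)^{-1}\mathcal B^0$ of \cite{NS1}. Indeed, in the notation of that paper, \eqref{def-m} gives
$$(\cA_2^0\psi,\psi)=\|\ob\psi\|^2+(m\psi,\psi)-\sum_\pm\|(1-\cP^\pm)\hat v_\theta\psi\|^2_\cH .$$
The remaining term is the maximum over $\varphi$ of
$$2(\mathcal B^0\psi,\varphi)-(\cA_1^0\varphi,\varphi)=2\sum_\pm\la(1-\cP^\pm)\hat v_\theta\psi,\varphi\ra-\|\nabla\varphi\|^2-\sum_\pm\|(1-\cP^\pm)\varphi\|_\cH^2,$$
and this expression is unchanged when a constant is added to $\varphi$.

A particle with angular momentum $p$ moves in the effective potential
$$W^\pm(r,p)=\sqrt{1+(p/r\mp\psi^0)^2}\pm\varphi^0 .$$
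We say that the equilibrium has \emph{single wells} if, for both signs and almost every $(e,p)$, the set $\{r\in(0,1]:W^\pm(r,p)\le e\}$ is connected.

Finally, $\Lambda$ denotes the largest exponent of a growing mode of the linearized system, with $\Lambda=0$ if there is none. Thus $\Lambda>0$ if and only if $\cL^0\not\ge0$; see Lemma \ref{lem-modes}.

\subsection{Solutions}

A \emph{state} consists of radial functions $(f^+,f^-,\psi,\eta)$ with $0\le f^\pm\in L^\infty$, $\la v\ra f^\pm\in L^1$, $\psi\in\cW$ and $\eta\in L^2$. Its fields are
$$\vE=\vE^0-\D_r\varphi\,e_r-\eta\,e_\theta,\qquad B=B^0+\ob\psi,$$
where $\varphi\in H^1_0(\DD)$ solves $-\Delta\varphi=\rho-\rho^0$. (By interpolation, $\rho\in L^{3/2}$.) As in \cite{NS1}, the total magnetic flux is not perturbed. The total charge may be. We introduce the shifted densities
$$F^\pm(x,v)=f^\pm(x,v\mp\psi e_\theta),\qquad h^\pm=F^\pm-f^{0,\pm}.$$

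By a \emph{solution} we mean a family of states, defined for $t\ge0$, with the following three properties.

(a) The densities $f^\pm$ are uniformly bounded, and $(f^\pm,\psi,\eta)$ is weakly continuous in $L^2\times\cW\times L^2$. Equation \eqref{Vlasov} holds against specular test functions in $C^1_c((0,\infty)\times\overline\DD\times\RR^2)$. Moreover $\D_t\psi=\eta$ and
\begin{equation}\label{wave}
\frac d{dt}(\eta,\zeta)=-(\ob\psi,\ob\zeta)+\int_\DD(j_\theta-j^0_\theta)\zeta\,dx\qquad\forall\,\zeta\in\cW .
\end{equation}

(b) $\cE(t)\le\cE(0)$ for all $t$.

(c) $\iint Q(F^\pm(t),p^\pm)\le\iint Q(F^\pm(0),p^\pm)$ for all $t$ and every continuous $Q(s,p)$ that is convex in $s\ge0$ and satisfies $|Q|\le C(s+s^2)$.

The radial Amp\`ere law follows from (a). For smooth solutions, (b) and (c) are equalities. We prove in the appendix that \emph{every state is the initial value of a solution}. Uniqueness is never used.

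The distance from a state to the equilibrium is measured by
\begin{equation}\label{def-N}
N^2=2S^++2S^-+\|\vE-\vE^0\|^2+\|B-B^0\|^2,\qquad S^\pm=\iint\sigma^\pm,
\end{equation}
where the relative entropy density is
$$\sigma^\pm=\sup_{a\in\RR}\int_0^a\big(F^\pm-\mu^\pm(e^\pm-b,p^\pm)\big)\,db .$$
By Lemma \ref{lem-N}, $N$ controls $f^\pm-f^{0,\pm}$ in $L^1\cap L^2$. Conversely, $N$ is small when the fields are close in $L^2$ and the densities are close in $L^2\cap L^1(\la v\ra dxdv)$. The \emph{escape time} is
$$\tau_\ep(\delta)=\inf\{t\ge0:\ N(t)\ge\ep\text{ for some solution with }N(0)\le\delta\}.$$

\subsection{Main results}

Our first result is the nonlinear counterpart of \cite[Theorem 1.1]{NS1}.

\begin{theorem}\label{theo-main}
Consider any equilibrium satisfying \eqref{mu-cond}.

(i) $\cL^0>0$ if and only if there is a constant $C$ such that every solution with $N(0)\le1/C$ satisfies
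\begin{equation}\label{stab}
N(t)\le CN(0)
\end{equation}
for $0\le t\le1/(CN(0))$.

(ii) If $\tilde\cL^0>0$, then \eqref{stab} holds for all $t\ge0$. If the equilibrium has single wells, then $\tilde\cL^0=\cL^0$, so this uniform nonlinear stability is equivalent to $\cL^0>0$.

(iii) If $\cL^0\not\ge0$, the equilibrium is nonlinearly unstable. Precisely, there are $\ep_0>0$ and $\zeta\in C_c^\infty(0,1)$ such that, as $\delta\to0$, every solution with initial data
$$f^\pm=f^{0,\pm},\qquad\vE=\vE^0-\delta\zeta(r)e_\theta,\qquad B=B^0$$
satisfies $\|B(t)-B^0\|_{L^1}\ge\ep_0$ at some time $t\le(\Lambda^{-1}+o(1))\log(1/\delta)$.

(iv) For every sufficiently small $\ep>0$,
$$\lim_{\delta\to0}\frac{\tau_\ep(\delta)}{\log(1/\delta)}=\frac1\Lambda\in(0,\infty].$$
In particular, the limit is infinite if and only if $\cL^0\ge0$.
\end{theorem}

Our second result gives examples. Its first part upgrades the two stable families of \cite[Theorem 1.2]{NS1} from spectral to nonlinear stability, with no assumption on the wells.

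\begin{theorem}\label{theo-examples}
Assume \eqref{mu-cond}, and let $\kappa=\sup_r\sum_\pm\int|\mu_p^\pm|\,dv$.

(i) If $\kappa<1$, or if $p\mu_p^\pm\le0$ and $\kappa\|\psi^0\|_{L^\infty}<1$, then $\tilde\cL^0>0$.

(ii) If $\vE^0=0$ and $r|B^0(r)|$ is nondecreasing, the equilibrium has single wells.

(iii) Let $\varphi^0=\psi^0=0$ and $\mu^+=\mu^-=K\nu(e,p)$, with $\nu$ even in $p$ and $K>0$. There is $K_c\in(0,\infty]$ such that \eqref{stab} holds for all time when $K<K_c$, while the equilibrium is nonlinearly unstable when $K>K_c$. If $\int\hat v_\theta\,\nu_p(\la v\ra,rv_\theta)\,dv>0$ for some $r\in(0,1)$, then $K_c<\infty$.
\end{theorem}

Three questions are left open. If there are several wells and $\cL^0>0$, but $\tilde\cL^0$ is not positive, we obtain stability only up to times of order $1/N(0)$. If the lowest eigenvalue of $\cL^0$ is zero, we exclude both \eqref{stab} and exponentially fast escape, but we do not decide Lyapunov stability. Finally, as in \cite{NS1}, all perturbations are radial.

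The operator $\cL^0$ was introduced by Lin and Strauss \cite{LS1,LS3} in domains without boundary. After \cite{NS1}, the linear criterion was extended to the solid torus \cite{NS2} and to axisymmetric domains \cite{Zhang}. Lin \cite{Lin} derived the criteria of \cite{LS1,LS3} from the Hamiltonian theory of \cite{LZ}, and Holmer and Zhang \cite{HZ} recently developed that approach for pinches. These results are all linear. In \cite{NS2} the nonlinear counterpart of the criterion in the presence of a reflecting wall is singled out as an open problem, there for the torus.

The closest nonlinear result is \cite{LS2}, for the periodic $1\frac12$-dimensional system without a wall. It proves that linear instability implies nonlinear instability, and it proves nonlinear stability under the sharp criterion for a class of purely magnetic equilibria. An earlier nonlinear instability theorem, for homogeneous equilibria, is in \cite{GS}. Guo \cite{Guo97,Guo99} found sufficient conditions for nonlinear stability, which apply in bounded domains but are not sharp.

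The instability proof in \cite{LS2} follows the perturbed trajectories, which is hard to do when they bounce. We avoid this. An energy-Casimir inequality bounds the whole perturbation by its initial size and the $L^2$ norm of $\psi$ (subsection \ref{ss-inv}). That norm passes to weak limits, so rescaled solutions converge to \emph{nonzero} solutions of the linearized system. A Liouville property of the linearized system then gives upper and lower bounds on the nonlinear growth (Section \ref{sec-inst}). No regularity of the growing modes is needed.

Several ingredients are borrowed. The linear theory in subsection \ref{ss-modes} is the even-odd splitting of \cite{Ant,LS1} in the form given in \cite{Lin,LZ}, and Lemma \ref{lem-square} is the minimization of \cite{LS1,NS1}. Energy-Casimir inequalities for weak solutions go back to \cite{KR}, and Casimirs depending on the momentum appear in \cite{Guo97,Guo99}. For the use of convex duality and of a whole family of Casimirs, compare \cite{LS2,LMR}. Conserved functionals are used to prove instability in \cite{GSS}. Lemma \ref{lem-three} is modeled on the three-annulus arguments of geometric analysis \cite{Simon}.

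\section{The symmetric system}

\subsection{The relative entropy}

By the definition of $\sigma$, for every real $a$,
\begin{equation}\label{Young}
ah\le\sigma+R(a),\qquad R(a):=\int_0^a\big(\mu(e-b,p)-\mu(e,p)\big)\,db\ge0,
\end{equation}
and $\sigma=\sup_a(ah-R(a))$. From \eqref{mu-cond} we have $R(a)\le Ca^2$ and
\begin{equation}\label{R-bounds}
\begin{gathered}
R(a)\le Ca^2\la v\ra^{-\gamma}\ \text{ for }|a|\le1,\qquad\lim_{a\to0}\frac{R(a)}{a^2}=\frac{|\mu_e|}2,\\
\int\sup_{|a|\le A}R(a)\,dv\le CA^2(1+A^2).
\end{gathered}
\end{equation}
Since $\mu$ is nonincreasing in $e$, we also have
\begin{equation}\label{layer}
\sigma=\int_\RR d(e')\,de',\qquad d(e'):=(F-\mu(e',p))_+-(F-\mu(e',p))\,{\bf1}_{e'>e}\ \ge0 .
\end{equation}

\begin{lemma}\label{lem-N}
Every state has $N<\infty$ and $\|h\|_{L^2}\le CN$. If $N\le1$, then $\|h\|_{L^1}+\|f-f^0\|_{L^1\cap L^2}\le CN$. If $f^\pm\to f^{0,\pm}$ in $L^2\cap L^1(\la v\ra dxdv)$ and $(\vE,B)\to(\vE^0,B^0)$ in $L^2$, then $N\to0$.
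\end{lemma}

\begin{proof}
The bound $R(a)\le Ca^2$ gives $\sigma\ge ch^2$. The choice $a=N\operatorname{sgn}h$ in \eqref{Young} gives the $L^1$ bound. To pass from $h$ to $f-f^0$, use $|\nabla_vf^0|\le C\la v\ra^{-\gamma}$ and $\|\psi\|_{L^\infty}\le N$.

By \eqref{layer}, $\sigma\le(e-e_*)h+h^2/2$ where $h\ge0$. Where $h\le0$,
$$\sigma\le\int_e^\infty\min\{|h|,\mu(e',p)\}\,de'\le\Gamma:=\int_e^\infty\mu(e',p)\,de'.$$
Tonelli's theorem in $v_r$ gives $\iint\Gamma=\iint v_r\hat v_r\mu<\infty$, so $N$ is finite. In the last assertion $\psi\to0$ uniformly, so $h\to0$ in $L^2\cap L^1(\la v\ra dxdv)$. Dominated convergence gives $S\to0$.
\end{proof}

\subsection{The Vlasov operators}

Fix a sign and use the coordinates $(r,u,p)=(r,v_r,p^\pm)$. For radial functions $dxdv=2\pi\,dr\,du\,dp$. With derivatives taken at fixed $p$, put
$$\{\chi,H\}=\D_uH\,\D_r\chi-\D_rH\,\D_u\chi .$$
Then $\oD\chi=\{\chi,e\}$. The equilibrium trajectories are those of the Hamiltonian $e$, with $u$ changed to $-u$ at $r=1$.

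Call a value $(e,p)$ \emph{regular} if $p\ne0$, $e\ne W(1,p)$, and $e$ is not a critical value of $W(\cdot,p)$. Since $W\to\infty$ as $r\to0$, locally uniformly in $p\neq0$, the regular values form an open set. It has full measure by Sard's theorem. Its preimage $\mathcal O$ in phase space is therefore also open and of full measure.

For a regular value, $\{W(\cdot,p)\le e\}$ is a finite union of disjoint closed intervals. Each carries one periodic orbit, which meets the wall transversally if at all. By the implicit function theorem, the preimage of a small open rectangle of regular values is a finite union of disjoint open \emph{tubes}. Each tube contains exactly one orbit for each value in the rectangle.

Thus the flow $\Phi_s$ is defined on $\mathcal O$ for all $s$, and it preserves volume and $\mu_e$. We define $\oD$ as the skew-adjoint generator of the unitary group $\chi\mapsto\chi\circ\Phi_s$ on $\cH$. The map $u\mapsto-u$ reverses the flow, so $\oD$ exchanges even and odd functions of $u$. Let $\cT=\cT^\pm$ be the space of specular Lipschitz functions with compact support in $\mathcal O$.

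\begin{lemma}\label{lem-D}
(i) $\cT$ is a core for $\oD$.

(ii) $\ker\oD$ is the closed span of the functions $G(e,p){\bf1}_{\rm tube}\in\cT$, where $G$ is smooth and compactly supported in the corresponding rectangle. For single wells, $\cP=\tilde\cP$.

(iii) Every $\chi\in\cT$ is a uniform limit of smooth specular functions, supported in a fixed compact subset of $\{r>0\}$, whose gradients converge boundedly almost everywhere.
\end{lemma}

\begin{proof}
The space $\cT$ is dense in $\cH$, and it lies in the domain of $\oD$ by bounded convergence of difference quotients. On a compact subset of $\mathcal O$ there are boundedly many reflections in bounded time, all transversal. Hence $\cT$ is invariant under the flow. A dense invariant subspace of the domain is a core \cite[Section VIII.4]{RS}, which proves (i).

An invariant function equals its orbit average almost everywhere, so on each tube it is a function of $(e,p)$. For single wells there is at most one tube over each rectangle. This proves (ii).

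For (iii), extend $\chi$ across the wall by $\chi(r,u,p)=\chi(2-r,-u,p)$. The extension is Lipschitz. Mollify it with a kernel that is even in each variable.
\end{proof}

By (i) and (iii), the $C^1$ specular functions with compact support in $v$ also form a core. So $\oD$ is the operator defined by duality in \cite{NS1}.

\subsection{The equation for the perturbation}

Put
$$k^\pm=\la v\mp\psi e_\theta\ra-\la v\ra,\qquad H_1^\pm=k^\pm\pm\varphi,$$
and note that $|k^\pm|\le|\psi|$.

\begin{lemma}\label{lem-weak}
For any solution and any $\chi\in\cT$, the function $t\mapsto\iint\chi h$ is absolutely continuous, and
\begin{equation}\label{weak}
\frac d{dt}\iint\chi h=\iint\big(h+|\mu_e|H_1\big)\oD\chi+\iint h\,\{\chi,H_1\}.
\end{equation}
The last term is bounded by $C_\chi N^2$.
\end{lemma}

\begin{proof}
First let $\chi$ be smooth and specular, with compact support in $\{r>0\}$. Test \eqref{Vlasov} with $\chi(r,v_r,r(v_\theta\pm\psi^0\pm\psi))$ times a cutoff in $t$. This is justified by approximating the bounded function $\psi$ in $H^1_{t,r}$, since $f$ is bounded and the fields are in $L^2$. The Vlasov operator annihilates $r(v_\theta\pm\psi^0\pm\psi)$, and it acts on $(r,u)$ through the Hamiltonian $e+H_1$. Therefore
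$$\frac d{dt}\iint\chi F=\iint F\{\chi,e+H_1\}.$$
Now $\iint\mu\,\oD\chi=0$, because $\mu$ is invariant under the flow. Also $\{\chi,H_1\}=\D_u(H_1\D_r\chi)-\D_r(H_1\D_u\chi)$, so an integration by parts gives
$$\iint\mu\{\chi,H_1\}=\iint|\mu_e|H_1\,\oD\chi .$$
The boundary term vanishes because $\mu H_1\D_u\chi$ is odd in $u$ at $r=1$. This proves \eqref{weak}, which extends to $\cT$ by Lemma \ref{lem-D}(iii). Finally, on the support of $\chi$,
$$|\{\chi,H_1\}|\le C_\chi(|\psi|+|\D_r\psi|+|\D_r\varphi|),$$
and $\|h\|_{L^2}\le CN$.
\end{proof}

\subsection{Linearization}

For $g=(g^+,g^-)\in\cH^+\times\cH^-$, let $\varphi_g\in H^1_0$ solve $-\Delta\varphi_g=\sum_\pm\pm\int|\mu_e^\pm|g^\pm dv$. Let $X=\cH^+\times\cH^-\times\cW\times L^2$, and for $U=(g,\psi,\eta)\in X$ put
\begin{align*}
\|U\|_X^2&=\sum_\pm\|g^\pm\|_\cH^2+\|\nabla\varphi_g\|^2+\|\ob\psi\|^2+\|\eta\|^2,\\
V(g,\psi)&=\sum_\pm\Big(\|g^\pm\|^2_\cH\mp2\la g^\pm,\hat v_\theta\psi\ra\Big)+\|\nabla\varphi_g\|^2+\|\ob\psi\|^2+(m\psi,\psi).
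\end{align*}
We write $V[\cdot,\cdot]$ for the associated symmetric bilinear form. A \emph{linear solution} is a weakly continuous curve in $X$ such that $\D_t\psi=\eta$ and
\begin{equation}\label{lin}
\begin{aligned}
\frac d{dt}\la g^\pm,\chi\ra&=\la g^\pm\pm(\varphi_g-\hat v_\theta\psi),\oD^\pm\chi\ra&&\forall\,\chi\in\operatorname{dom}\oD^\pm,\\
\frac d{dt}(\eta,\zeta)&=-(\ob\psi,\ob\zeta)-(m\psi,\zeta)+\sum_\pm\pm\la g^\pm,\hat v_\theta\zeta\ra&&\forall\,\zeta\in\cW .
\end{aligned}
\end{equation}
This is the linearized system of \cite{NS1}, written for the density perturbations $|\mu_e^\pm|g^\pm\pm\psi\,\D_{v_\theta}f^{0,\pm}$.

\begin{lemma}\label{lem-square}
Let $\Pi=\cP$ or $\tilde\cP$. Let $\varphi_*$ be the minimizer in \eqref{def-L}, and put $g_*^\pm=\mp(1-\Pi^\pm)(\varphi_*-\hat v_\theta\psi)$. If $\Pi^\pm g^\pm=0$, then
$$V(g,\psi)=L_\Pi(\psi)+\sum_\pm\|g^\pm-g_*^\pm\|^2_\cH+\|\nabla\varphi_{g-g_*}\|^2 .$$
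\end{lemma}

\begin{proof}
The Euler-Lagrange equation for $\varphi_*$ says that $\varphi_*=\varphi_{g_*}$. So the derivative of $V(\cdot,\psi)$ at $g_*$, in a direction $g\in\ker\Pi$, is
$$2\sum_\pm\la g_*^\pm\pm(\varphi_*-\hat v_\theta\psi),g^\pm\ra=0 .$$
Taking $g=g_*$ gives $\sum\pm\la g_*^\pm,\hat v_\theta\psi\ra=\sum\|g^\pm_*\|_\cH^2+\|\nabla\varphi_*\|^2$, whence $V(g_*,\psi)=L_\Pi(\psi)$. Now expand $V$ about $g_*$.
\end{proof}

\subsection{Growing modes}\label{ss-modes}

Split $g$ into its even and odd parts in $v_r$, and put
$$q=(g_{\rm ev},\psi)\in Z:=\cH^+_{\rm ev}\times\cH^-_{\rm ev}\times\cW,\qquad y=(g_{\rm od},\eta)\in Y:=\cH^+_{\rm od}\times\cH^-_{\rm od}\times L^2 .$$
The operator $\cM(\chi^\pm,\zeta)=(-\oD^\pm\chi^\pm,\zeta)$ from $Y$ to $Z$ is closed and densely defined. Since $\oD$ is skew-adjoint, the closure of its range is $\{(g,\psi)\in Z:\cP g=0\}$.

The form $V$ is bounded on $Z$, and $V(g,\psi)\ge c\|(g,\psi)\|_Z^2-C\|\psi\|^2$. Hence $V(\cM y)$ is a closed semibounded quadratic form on $Y$, with domain $\operatorname{dom}\cM$. Let $\cA$ be its self-adjoint operator.

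For a linear solution, \eqref{lin} with even $\chi$ says that $q(t)-q(s)=\cM\int_s^ty$. The remaining equations say that $\frac d{dt}\la y,y_*\ra_Y=-V[q,\cM y_*]$ for $y_*\in\operatorname{dom}\cM$. Consequently, for $y_*\in\operatorname{dom}\cA$,
\begin{equation}\label{second}
\frac d{dt}\la y,y_*\ra_Y=-V[q,\cM y_*],\qquad\frac{d^2}{dt^2}\la y,y_*\ra_Y=-\la y,\cA y_*\ra_Y .
\end{equation}

\begin{lemma}\label{lem-modes}
(i) The negative spectrum of $\cA$ consists of finitely many eigenvalues $-\lambda_j^2$, as many as $\cL^0$ has. The numbers $\lambda_j>0$ are exactly the exponents of the growing modes. The last component of a corresponding eigenvector is nonzero.

(ii) Let $\lambda>0$, and let $U$ be a linear solution on an interval $I$ with $\|U(t)\|_X\le Ce^{\lambda t}$. Suppose that $I=\RR$ and $\lambda\notin\{\lambda_j\}$, or that $I=(-\infty,0]$ and $\lambda>\Lambda$. Then $U=0$.
\end{lemma}

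\begin{proof}
(i) The negative index of $\cA$ is that of $V$ on the range of $\cM$, or equivalently on its closure. For $\Pi=\cP$ the functions $g_*^\pm$ are even. So by Lemma \ref{lem-square} this index equals that of $\cL^0$, which is finite.

An eigenvector $y_j$ gives the growing mode $(q,y)=e^{\lambda_jt}(\cM y_j/\lambda_j,y_j)$. Conversely, by \eqref{second} a growing mode with exponent $\lambda$ gives an eigenvector with eigenvalue $-\lambda^2$. If the last component of $y_j$ vanished, we would have $V(\cM y_j)\ge0$, which is false.

(ii) By \eqref{second}, $\la y,y_j\ra_Y=\alpha e^{\lambda_jt}+\beta e^{-\lambda_jt}$. In both cases the bound forces $\alpha=\beta=0$.

Next let $w$ be the spectral projection of $y$ on $[0,\ell]$, for any $\ell>0$. Then $w''=-\cA w$, so $\|w'\|_Y^2+\la\cA w,w\ra_Y$ is constant. By \eqref{second}, both $w$ and $w'$ tend to zero as $t\to-\infty$. Thus $w'=0$, and so $w=0$. Therefore $y=0$. Then $q$ is constant, hence zero.
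\end{proof}

\section{Nonlinear stability}

\subsection{Invariants}\label{ss-inv}

We use the energy-Casimir functional $\cJ$ defined by
\begin{equation}\label{def-J}
2\cJ=N^2+2\sum_\pm\iint k^\pm h^\pm+2\sum_\pm\iint(k^\pm\pm\hat v_\theta\psi)\mu^\pm .
\end{equation}
Formally, its quadratic part is $\frac12(V+\|\eta\|^2)$. It is not twice differentiable in any useful norm, and \eqref{Young} will take the place of a Taylor expansion. From now on we write
$$z=\|\psi\|\le N .$$

\begin{lemma}\label{lem-Gard}
Every state satisfies $2\cJ\ge\frac12N^2-Cz^2(1+N^2)$. If $N\le1$, then $|\cJ|\le CN^2$.
\end{lemma}

\begin{proof}
Take $a=2k$ and $a=-2k$ in \eqref{Young}. By \eqref{R-bounds} and \eqref{Sob},
$$2\Big|\iint kh\Big|\le S+C\int_\DD\psi^2(1+\psi^2)\,dx\le S+Cz^2(1+N^2).$$
Moreover $S^++S^-\le N^2/2$. The last sum in \eqref{def-J} is nonnegative by the convexity of $\la v\ra$. If $N\le1$, it is at most $C\sum\iint\psi^2\mu/\la v\ra\le Cz^2$.
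\end{proof}

\begin{lemma}\label{lem-inv}
Every solution satisfies $\cJ(t)\le\cJ(0)$. If $N(0),N(t)\le1$ and $G\in C_c^\infty(\RR^2)$, then for each sign
\begin{equation}\label{Cas}
\Big|\iint G(e,p)\big(h(t)-h(0)\big)\Big|\le C_G\big(N(t)^2+N(0)^2\big).
\end{equation}
\end{lemma}

\begin{proof}
We have $\iint\la v\ra f=\iint(\la v\ra+k)F$, and also
$$(\nabla\varphi^0,\nabla\varphi)=\int_\DD(\varphi^0-\varphi^0(1))(\rho-\rho^0)\,dx,\qquad(B^0,\ob\psi)=(j_\theta^0,\psi).$$
Expanding the energy with these identities gives
\begin{equation}\label{J-E}
\cJ=\cE-\cE^0+\varphi^0(1)\int_\DD(\rho-\rho^0)\,dx+\sum_\pm\Big(S^\pm-\iint e^\pm h^\pm\Big).
\end{equation}
The total charge is conserved, by (c) with $Q=s$ and $Q=-s$.

We may assume $|\D_eG|\le1$. Put $\omega=1+\D_eG\in[0,2]$ and, with $d$ as in \eqref{layer},
$$S_\omega=\iint\int_\RR\omega(e',p)\,d(e')\,de',\qquad\text{so that}\quad|S_\omega-S|\le S .$$
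Let $\ell$ be so large that $G=0$ for $e\ge\ell$. By \eqref{layer},
$$\int_{-\infty}^\ell\omega\,d\;de'-\big(\min(e,\ell)+G\big)F=Q_\ell(F,p)+\int_{\min(e,\ell)}^\ell\omega\mu\,de',$$
where
$$Q_\ell(s,p)=\int_{-\infty}^\ell\omega(e',p)(s-\mu(e',p))_+\,de'-\ell s .$$
The function $Q_\ell$ is allowed in (c). The other term on the right is integrable and independent of $t$. Apply (c) and let $\ell\to\infty$. By monotone convergence, $S_\omega-\iint(e+G)h$ is no larger at time $t$ than at time $0$.

With $G=0$, this fact together with (b) and \eqref{J-E} gives $\cJ(t)\le\cJ(0)$. With a general $G$ for one species, it shows that $\cJ+S_\omega-S-\iint Gh$ is no larger at time $t$ than at time $0$. By Lemma \ref{lem-Gard} this is one half of \eqref{Cas}. The other half follows on replacing $G$ by $-G$.
\end{proof}

The two lemmas give constants $z_0\in(0,1]$ and $C_0\ge1$ such that every solution with $\delta=N(0)\le z_0$ satisfies
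\begin{equation}\label{key}
N(t)\le C_0\big(\delta+z(t)\big)\qquad\text{whenever } z(t)\le z_0 .
\end{equation}
We do not know that $N(t)$ is continuous. However, $z(t)$ is Lipschitz, with $|z'|\le\|\eta\|\le N$. So on any interval where $z\le z_0$,
\begin{equation}\label{Gron}
\delta+z(t)\le e^{C_0|t-s|}\big(\delta+z(s)\big).
\end{equation}

\subsection{Weak limits}

\begin{lemma}\label{lem-limit}
Let $\ep_n\to0$, and consider states with $N_n\le C\ep_n$ such that $(h_n^\pm,\psi_n,\eta_n)/\ep_n$ converges weakly in $L^2$. Then the limit has the form $(|\mu_e^\pm|g^\pm,\psi,\eta)$ with $U=(g,\psi,\eta)\in X$, and the following hold.

(i) If $\chi_n\to\chi$ boundedly almost everywhere, then $\ep_n^{-1}\iint\chi_nh_n\to\la\chi,g\ra$.

(ii) $\varphi_n/\ep_n\rightharpoonup\varphi_g$ in $H_0^1$. Also $\psi_n/\ep_n\to\psi$ weakly in $\cW$, boundedly almost everywhere, and strongly in $L^2$. Moreover $\|U\|_X\le\liminf N_n/\ep_n$.

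(iii) $(2\cJ_n-N_n^2)/\ep_n^2\to V(g,\psi)+\|\eta\|^2-\|U\|_X^2$.
\end{lemma}

\begin{proof}
It suffices to argue along subsequences on which $S_n/\ep_n^2$ converges, say to $s$. Let $\chi_n$ be as in (i), and take $a=\alpha\ep_n\chi_n$ in \eqref{Young}, with $\alpha\in\RR$. By \eqref{R-bounds} and dominated convergence,
$$\limsup\ \alpha\ep_n^{-1}\iint\chi_nh_n\le s+\tfrac12\alpha^2\|\chi\|_\cH^2 .$$
Optimizing in $\alpha$, we get
\begin{equation}\label{dual}
\limsup\ \ep_n^{-1}\Big|\iint\chi_nh_n\Big|\le\sqrt{2s}\,\|\chi\|_\cH .
\end{equation}
Apply this to a fixed $\chi\in L^2\cap L^\infty$. By the Riesz theorem the weak limit of $h_n/\ep_n$ is $|\mu_e|g$, with $\|g\|_\cH^2\le2s$. Then apply \eqref{dual} to $\chi_n-\chi{\bf1}_{|v|\le\ell}$ and let $\ell\to\infty$. This proves (i).

By (i), $(\rho_n-\rho^0)/\ep_n$ converges to $-\Delta\varphi_g$ in distributions. The space $\cW$ embeds in $L^\infty$, and compactly in $C_{\rm loc}(0,1]$. Together with weak lower semicontinuity this proves (ii).

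Finally, $k_n^\pm/\ep_n\to\mp\hat v_\theta\psi$ boundedly almost everywhere, and
$$\frac{k_n^\pm\pm\hat v_\theta\psi_n}{\ep_n^2}\to\frac{1+v_r^2}{2\la v\ra^3}\,\psi^2$$
almost everywhere, with the bound $C/\la v\ra$. So (iii) follows from \eqref{def-J}, (i) and \eqref{def-m}.
\end{proof}

\subsection{Minimization}

For $\Pi=\tilde\cP$, call \emph{constraints} the functions $G(e^\pm,p^\pm)$ with $G\in C_c^\infty$. For $\Pi=\cP$, call constraints the functions in Lemma \ref{lem-D}(ii). In both cases they are bounded, and they span a dense subspace of the range of $\Pi$. Each constraint belongs to one species and is paired below with the function $h$ of that species.

\begin{lemma}\label{lem-coer}
Suppose that $L_\Pi$ is positive definite. Then there are an integer $n$ and constraints $\chi_1,\dots,\chi_n$ such that every state with $N\le1/n$ satisfies
$$\frac{N^2}n\le2\cJ+n\sum_{j=1}^n\Big(\iint\chi_jh\Big)^2 .$$
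\end{lemma}

\begin{proof}
Choose a sequence of constraints $\chi_j$ with dense span. Suppose that for every $n$ the inequality fails for some state with $0<N_n\le1/n$. Apply Lemma \ref{lem-limit} along a subsequence, with $\ep_n=N_n$.

Since $\cJ_n\ge-CN_n^2$, we have $N_n^{-1}\iint\chi_jh_n\to0$ for each $j$. Hence $\Pi g=0$. Also $\limsup\cJ_n/N_n^2\le0$, so
$$V(g,\psi)+\|\eta\|^2+\big(1-\|U\|_X^2\big)\le0 .$$
As $\|U\|_X\le1$, we get $V(g,\psi)+\|\eta\|^2\le0$. Lemma \ref{lem-square} then forces $U=0$, and the display reads $1\le0$. This is a contradiction.
\end{proof}

\subsection{Proof of stability}

We prove Theorem \ref{theo-main}(ii) and the sufficiency of $\cL^0>0$ in (i). Fix a small $\ep>0$ and let $\delta=N(0)$ be much smaller. Let $t'\le\infty$ be the first time at which $z=\ep$. By \eqref{key}, $N\le2C_0\ep$ up to time $t'$, so Lemma \ref{lem-coer} applies there. Moreover $\cJ(t)\le C\delta^2$ and $|\iint\chi_jh(0)|\le C\delta$.

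Suppose that $\tilde\cL^0>0$. Lemma \ref{lem-coer} and \eqref{Cas} give $N^2\le C(\delta^2+N^4)$ for $t\le t'$, with $C$ independent of $\ep$. If $\ep$ was chosen small enough, it follows that $z\le N\le C\delta<\ep$. Hence $t'=\infty$, and \eqref{stab} holds for all time. The equality $\tilde\cL^0=\cL^0$ for single wells follows from Lemma \ref{lem-D}(ii).

Suppose only that $\cL^0>0$. Now $\chi_j\in\cT$ and $\oD\chi_j=0$, so Lemma \ref{lem-weak} gives $|\frac d{dt}\iint\chi_jh|\le CN^2$. By Lemma \ref{lem-coer},
$$N(t)\le C_1w(t),\qquad w(t):=\delta+\int_0^tN(s)^2\,ds,\qquad t\le t'.$$
Thus $w'\le C_1^2w^2$, and $w\le2\delta$ as long as $t\le1/(2C_1^2\delta)$. During this time $z\le N\le2C_1\delta<\ep$, so $t'$ is not reached. \qed

\section{Nonlinear instability}\label{sec-inst}

\subsection{Limits of solutions}

\begin{lemma}\label{lem-linearize}
Consider a sequence of solutions, times $t_n\ge0$, numbers $\ep_n\to0$, and an interval $I$. Suppose that on each compact subset of $I$ we have $t_n+s\ge0$ and $N_n(t_n+s)\le C\ep_n$ for large $n$. Then, along a subsequence, the states at time $t_n+s$ converge for every $s\in I$, in the sense of Lemma \ref{lem-limit}, to a linear solution $U(s)$.
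\end{lemma}

\begin{proof}
Let $\hat v_\theta^\psi$ be the value of $\hat v_\theta$ at $v\mp\psi e_\theta$. Then
\begin{equation}\label{current}
j_\theta-j_\theta^0=\sum_\pm\pm\int\Big(\hat v_\theta^\psi\,h^\pm+(\hat v_\theta^\psi-\hat v_\theta)\mu^\pm\Big)\,dv,
\end{equation}
and $|\hat v^\psi_\theta-\hat v_\theta|\le C|\psi|/\la v\ra$ when $N\le1$.

Let $\chi\in\cT$ and $\zeta\in\cW$. By \eqref{weak}, \eqref{wave} and Lemma \ref{lem-N}, the functions $\ep_n^{-1}\iint\chi h_n$, $\ep_n^{-1}(\psi_n,\zeta)$ and $\ep_n^{-1}(\eta_n,\zeta)$ are Lipschitz in $s$ on compact subsets of $I$, uniformly in $n$. Such test functions are dense in $L^2$. The Arzel\`a-Ascoli theorem and a diagonal argument therefore give a subsequence that converges weakly in $L^2$ for every $s$. Lemma \ref{lem-limit} then applies for every $s$. The limit is locally bounded and weakly continuous in $X$.

Divide \eqref{weak} by $\ep_n$. The last term is $O(\ep_n)$, and $H_1/\ep_n\rightharpoonup\pm(\varphi_g-\hat v_\theta\psi)$ on the support of $\chi$. By dominated convergence in time we get the first equation of \eqref{lin} for $\chi\in\cT$. Since $\cT$ is a core, it holds on $\operatorname{dom}\oD$.

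Next divide \eqref{current} by $\ep_n$ and integrate against $\zeta$. By Lemma \ref{lem-limit}(i) and \eqref{def-m}, the limit is $\sum\pm\la g^\pm,\hat v_\theta\zeta\ra-(m\psi,\zeta)$. This gives the second equation of \eqref{lin}. The relation $\D_t\psi=\eta$ clearly persists.
\end{proof}

\subsection{A three-point inequality}

The next lemma is the central step. It says that, unless $\lambda$ is the exponent of a growing mode, the size of $e^{-\lambda t}z(t)$ on a time interval is controlled at the two ends, however long the interval is.

\begin{lemma}\label{lem-three}
Let $\lambda>0$ with $\lambda\notin\{\lambda_j\}$. There are $\ep_\lambda\in(0,z_0]$ and $C_\lambda$ with the following property. If a solution has $\delta=N(0)\le\ep_\lambda$ and $z\le\ep_\lambda$ on $[0,T]$, then
\begin{equation}\label{three}
e^{-\lambda t}z(t)\le C_\lambda\big(\delta+\vartheta\,e^{-\lambda T}z(T)\big),\qquad0\le t\le T,
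\end{equation}
where $\vartheta=1$ if $\lambda<\Lambda$, and $\vartheta=0$ if $\lambda>\Lambda$.
\end{lemma}

\begin{proof}
Suppose not. Then there are solutions with $\delta_n\le1/n$ and $z_n\le1/n$ on $[0,T_n]$, for which \eqref{three} fails with the constant $n$. Let $t_n$ maximize $e^{-\lambda t}z_n(t)$ on $[0,T_n]$, and put $\ep_n=z_n(t_n)$. Then $0<\ep_n\le1/n$, and
$$\delta_n<\frac{\ep_n}n,\qquad\vartheta\,z_n(T_n)<\frac{\ep_n}n\,e^{\lambda(T_n-t_n)} .$$
By \eqref{Gron}, $\ep_n\le2\delta_ne^{C_0t_n}$, so $t_n\to\infty$. If $\vartheta=1$, then \eqref{Gron} also gives
$$\ep_n\le e^{C_0(T_n-t_n)}\big(\delta_n+z_n(T_n)\big)\le\frac{2\ep_n}n\,e^{(C_0+\lambda)(T_n-t_n)},$$
so $T_n-t_n\to\infty$. By \eqref{key} and the choice of $t_n$,
$$N_n(t_n+s)\le C_0\ep_n\big(n^{-1}+e^{\lambda s}\big),\qquad-t_n\le s\le T_n-t_n .$$
Apply Lemma \ref{lem-linearize}, with $I=\RR$ if $\vartheta=1$ and $I=(-\infty,0]$ if $\vartheta=0$. We obtain a linear solution with $\|U(s)\|_X\le C_0e^{\lambda s}$, which vanishes by Lemma \ref{lem-modes}(ii). But $\psi_n(t_n)/\ep_n$ has norm one and converges strongly in $L^2$, so $\|\psi(0)\|=1$. This is a contradiction.
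\end{proof}

\subsection{Proof of instability}

We prove Theorem \ref{theo-main}(iii). Let $y_1$ be a unit eigenvector of $\cA$ for the eigenvalue $-\Lambda^2$. Its last component $\zeta_1$ is nonzero. Choose $\zeta\in C_c^\infty(0,1)$ with $\|\zeta\|=1$ and $c_1:=(\zeta,\zeta_1)>0$. The data in the theorem then have $N(0)=\delta$.

\emph{Step 1: growth on bounded intervals.} Take any sequence $\delta_n\to0$ and any corresponding solutions. By \eqref{key} and \eqref{Gron}, Lemma \ref{lem-linearize} applies with $t_n=0$, $\ep_n=\delta_n$ and $I=[0,\infty)$. The limit has $q(0)=0$ and $y(0)=(0,0,\zeta)$. By \eqref{second}, $\la y(t),y_1\ra_Y=c_1\cosh\Lambda t$. By \eqref{key} and Lemma \ref{lem-limit}(ii),
$$c_1\cosh\Lambda t\le\|U(t)\|_X\le C_0\big(1+\|\psi(t)\|\big).$$
Since the sequence was arbitrary, for each fixed $t$ we have
\begin{equation}\label{start}
\liminf_{\delta\to0}\frac{z(t)}\delta\ge\frac{c_1}{C_0}\cosh\Lambda t-1,
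\end{equation}
uniformly over the choice of solutions.

\emph{Step 2: the growth persists.} Fix $\lambda'\in(0,\Lambda)$ such that $[\lambda',\Lambda)$ contains no $\lambda_j$, and put $\ep_1=\ep_{\lambda'}$. Let $\lambda\in(\lambda',\Lambda)$ be arbitrary, and put $\ep_2=\min(\ep_1,\ep_\lambda)$.

By \eqref{start} there is a time $t_0$ such that $z(t_0)\ge2C_\lambda\delta e^{\lambda t_0}$ for all small $\delta$. By \eqref{Gron}, $z<\ep_2$ on $[0,t_0]$ for small $\delta$. If $T\ge t_0$ and $z\le\ep_2$ on $[0,T]$, then \eqref{three} with $t=t_0$ yields
$$z(T)\ge\delta e^{\lambda T}.$$
Hence $z$ first reaches $\ep_2$ at a time $t_1\le\lambda^{-1}\log(1/\delta)$.

\emph{Step 3: a threshold independent of $\lambda$.} Choose $\ell>0$ with $\ep_2e^{\lambda'\ell}>2C_{\lambda'}\ep_1$. Suppose that $z\le\ep_1$ on $[0,t_1+\ell]$. Then \eqref{three}, with the exponent $\lambda'$ and $t=t_1$, gives
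$$\ep_2e^{\lambda'\ell}\le C_{\lambda'}\big(\delta^{1-\lambda'/\lambda}e^{\lambda'\ell}+\ep_1\big),$$
which is false for small $\delta$. So $z=\ep_1$ at some time $t\le\lambda^{-1}\log(1/\delta)+\ell$. At that time, \eqref{Sob} and \eqref{key} give
$$\ep_1^2\le\|\psi\|_{L^\infty}\|\psi\|_{L^1}\le2C_0\ep_1\|B-B^0\|_{L^1}.$$
As $\lambda$ may be taken arbitrarily close to $\Lambda$, this proves (iii) with $\ep_0=\ep_1/(2C_0)$. \qed

\medskip
We now prove (iv). If $\Lambda>0$, then $N\ge z=\ep_1$ at the time just found. So the upper limit in (iv) is at most $1/\Lambda$ for every $\ep\le\ep_1$.

For the lower bound, let $\Lambda\ge0$, $\lambda>\Lambda$ and $\ep>0$, and put $\ep'=\min(\ep_\lambda,\ep/(4C_0))$. Consider any solution with $N(0)\le\delta<\ep'$. Until $z$ reaches $\ep'$, we have $N<\ep$ by \eqref{key}, and $z\le C_\lambda\delta e^{\lambda t}$ by \eqref{three}. Therefore
$$\tau_\ep(\delta)\ge\frac1\lambda\log\frac{\ep'}{C_\lambda\delta}.$$
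Letting $\delta\to0$ and then $\lambda\downarrow\Lambda$ proves (iv). \qed

\subsection{The marginal case}

It remains to show that the bound in Theorem \ref{theo-main}(i) implies $\cL^0>0$. Assume that bound, with constant $C$. By (iii) we have $\Lambda=0$, so $\cA\ge0$.

Let $y_0=(g^\pm,\zeta)\in Y$, with $g^\pm$ continuous and compactly supported in the open set $\{\mu_e^\pm<0\}$. Such vectors are dense in $Y$. Consider the initial data
$$f^\pm=f^{0,\pm}+\delta|\mu_e^\pm|g^\pm,\qquad\psi=0,\qquad\eta=\delta\zeta .$$
Since $\mu>0$ on the support of $g$, the densities are nonnegative for small $\delta$. Since $g$ is odd, $\varphi=0$. On that support, $|\mu_e(e-b,p)|\ge\frac12|\mu_e(e,p)|$ for all small $|b|$. So for small $\delta$ the supremum defining $\sigma$ is attained at some $|a|\le2\delta|g|$, and $\sigma\le2\delta^2|\mu_e|g^2$. Thus $N(0)\le2\delta\|y_0\|_Y$.

Letting $\delta\to0$ in Lemma \ref{lem-linearize}, we obtain a linear solution with $q(0)=0$, $y(0)=y_0$, and $\|\psi(t)\|\le2C\|y_0\|_Y$ for all $t\ge0$. By \eqref{second}, $y(t)=\cos(t\cA^{1/2})y_0$. For $\xi\in L^2$ write $\bar\xi=(0,0,\xi)\in Y$. Then
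$$(\psi(t),\xi)=\big\la y_0,\ \cA^{-1/2}\sin(t\cA^{1/2})\bar\xi\,\big\ra_Y .$$
By the density of the vectors $y_0$,
$$\|\cA^{-1/2}\sin(t\cA^{1/2})\bar\xi\|_Y\le2C\|\xi\|\qquad\text{for all } t\ge0 .$$
Square this inequality and average over $t\in[0,T]$. As $T\to\infty$, the spectral theorem and Fatou's lemma show that $\bar\xi\in\operatorname{dom}\cA^{-1/2}$, with $\|\cA^{-1/2}\bar\xi\|_Y^2\le8C^2\|\xi\|^2$. If $y\in\operatorname{dom}\cM$ has last component $\xi$, it follows that
$$\|\xi\|^4=\la y,\bar\xi\ra_Y^2\le8C^2\,V(\cM y)\,\|\xi\|^2 .$$
Hence $V(g,\psi)\ge\|\psi\|^2/(8C^2)$ on the closure of the range of $\cM$. Taking $g=g_*$ in Lemma \ref{lem-square} gives $\cL^0\ge1/(8C^2)$. The proof of Theorem \ref{theo-main} is complete. \qed

\section{Examples}

In this section we prove Theorem \ref{theo-examples}.

\subsection{Stable examples}

Take $\varphi=0$ in \eqref{def-L} and use \eqref{def-m}. This gives
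$$L_{\tilde\cP}(\psi)\ge\|\ob\psi\|^2-\sum_\pm\iint r\hat v_\theta\mu_p^\pm\psi^2 .$$
The sum is at most $\kappa\|\psi\|^2$. If $p\mu_p^\pm\le0$, it is also at most $\kappa\|\psi^0\|_{L^\infty}\|\psi\|^2$, because $r\hat v_\theta=(p^\pm\mp r\psi^0)/\la v\ra$. Since $\|\psi\|\le\|\ob\psi\|$, part (i) follows.

For (ii), put $\Psi=\pm r\psi^0$, so that $\Psi'=\pm rB^0$. A nonempty sublevel set of $W^\pm(\cdot,p)$ has the form $\{|p-\Psi(r)|\le cr\}$ with $c\ge0$. After changing the signs of $p$ and $\Psi$ if necessary, $\Psi$ is convex and nondecreasing. The set is then the intersection of the two intervals $\{\Psi-cr\le p\}$ and $\{\Psi+cr\ge p\}$.

\subsection{Unstable examples}

The equilibria in (iii) have single wells, by (ii). The reflection $v_\theta\mapsto-v_\theta$ preserves the weight and commutes with the flow. Hence the minimizer in \eqref{def-L} is $\varphi=0$, and
$$L_\cP(\psi)=\|\ob\psi\|^2-K\,M(\psi),\qquad M(\psi)=2\iint\Big(r\hat v_\theta\nu_p\psi^2-|\nu_e|\,|\cP(\hat v_\theta\psi)|^2\Big).$$
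Here $\cP$ is the orbit average, which does not depend on $K$. Let $1/K_c$ be the positive part of $\sup M(\psi)/\|\ob\psi\|^2$. Then $\cL^0>0$ for $K<K_c$, and $\cL^0\not\ge0$ for $K>K_c$. Theorem \ref{theo-main} now applies.

Suppose that $\int\hat v_\theta\nu_p\,dv>0$ at some radius. Take $\psi_n=\chi(r)\sin nr$, with $\chi\ne0$ smooth and supported near that radius. The first term of $M(\psi_n)$ has a positive limit. On each regular orbit, time is distributed with the integrable density $1/|\hat v_r|$ in $r$. So $\cP(\hat v_\theta\psi_n)\to0$ boundedly almost everywhere, by the Riemann-Lebesgue lemma. Thus $M(\psi_n)>0$ for large $n$, and $K_c<\infty$. An explicit instance is $\nu=(2-\exp(-p^2))\exp(-e)$. \qed

\appendix
\section{Existence of solutions}

We show that every state is the initial value of a solution. The compactness argument is that of \cite{DL,Guo93}. The approximation is chosen so as to preserve the Casimirs exactly.

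We use the velocity averaging lemma in the following form \cite{DL,Rein}. Suppose that $f_n$ and ${\bf G}_n$ are bounded in $L^2_{\rm loc}((0,T)\times\DD\times\RR^2)$ and that $\D_tf_n+\hat v\cdot\nabla_xf_n=\nabla_v\cdot{\bf G}_n$. Then, for $\chi\in C_c^\infty(\RR^2)$, the averages $\int f_n\chi\,dv$ are relatively compact in $L^2_{\rm loc}((0,T)\times\DD)$.

\emph{Trajectories.} Let $A_n$ and $A_n'$ be the spans of the first $n$ radial Dirichlet eigenfunctions of $-\Delta$ and $-\Delta_r$. Let
$$(\varphi,\psi)\in C([0,n];A_n)\times C^1([0,n];A_n').$$
Fix $p\ne0$ and consider the trajectories of $e+H_1$ in the $(r,u)$ plane, reflected at $r=1$. The fields are bounded, so the momentum stays bounded and $r$ stays away from zero.

A trajectory can be continued until it reaches the grazing point $(1,0)$. This includes the case of accumulating reflections, since $|u|$ is Lipschitz in time and $u$ vanishes between two reflections. Until then the flow is injective and preserves area. If grazing first occurs in $[j\tau,(j+1)\tau]$, then at time $j\tau$ the particle lies in the box $\{|u|\le C\tau,\ 1-r\le C\tau^2\}$. So the initial points that graze have area at most $C(n/\tau+1)\tau^3$ for every small $\tau$, and they form a null set. The same holds backward in time. Hence the flow is defined almost everywhere and preserves measure. Along each trajectory that does not graze, $(r,|u|)$ depends continuously on $(\varphi,\psi)$.

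\emph{Approximate solutions.} Transport the given $F^\pm(0)$ by this flow, and compute $\rho$ and $j_\theta$. Define a new pair $(\varphi,\psi)$ by solving the Poisson equation projected on $A_n$, and \eqref{wave} projected on $A_n'$ with the projected initial data. This map is continuous, by dominated convergence. Since $|\hat v|\le1$ and mass is conserved, its values are uniformly Lipschitz in the first component and uniformly $C^2$ in the second. Schauder's theorem gives a fixed point.

The fixed point satisfies \eqref{Vlasov} weakly, with the specular condition. It conserves $\|f^\pm\|_{L^\infty}$ and every integral in (c). Along trajectories, $\frac d{dt}(\la v\ra\pm\varphi^0)=\mp(\hat v_r\D_r\varphi+\hat v_\theta\eta)$. The projected field equations give
$$\frac d{dt}\frac12\|\nabla\varphi\|^2=\int_\DD j_r\D_r\varphi\,dx,\qquad\frac d{dt}\frac12\big(\|\eta\|^2+\|\ob\psi\|^2\big)=\int_\DD(j_\theta-j_\theta^0)\eta\,dx .$$
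So the fixed point also conserves
$$\tilde\cE=\sum_\pm\iint(\la v\ra\pm\varphi^0)f^\pm+(j^0_\theta,\psi)+\frac12\big(\|\nabla\varphi\|^2+\|\eta\|^2+\|\ob\psi\|^2\big).$$
As $n\to\infty$, the initial value of $\tilde\cE$ converges to that of the given state. For states, $\tilde\cE$ differs from $\cE$ by a constant plus a multiple of the total charge.

\emph{Passage to the limit.} The conserved quantities bound $f_n$ in $L^\infty\cap L^1(\la v\ra dxdv)$, $\varphi_n$ in $H^1_0$, $\psi_n$ in $\cW$ and $\eta_n$ in $L^2$, uniformly in $t$ and $n$. The equations give equicontinuity in time against fixed test functions. Hence a subsequence converges weakly at every time to a weakly continuous limit with the given initial value.

By tightness in $v$, the mass, $\rho_n$ and $\vj_n$ pass to the limit, and therefore so do the field equations. The averaging lemma allows us to pass to the limit in the force term of \eqref{Vlasov}. This gives (a). Property (b) follows from the lower semicontinuity of $\tilde\cE$ and the conservation of charge.

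Finally, $\psi_n(t)\to\psi(t)$ boundedly almost everywhere, so $F_n(t)\rightharpoonup F(t)$ in $L^2$. Adding a multiple of $s$ to $Q$, we may assume that $Q\ge0$ for $0\le s\le\|F(0)\|_{L^\infty}$. Then (c) follows from the weak lower semicontinuity of nonnegative convex integrals.

\end{document}
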